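\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\Sym{\mathrm{Sym}}
\def\BCH{\mathrm{BCH}}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\dd{\mathrm{d}}
\def\ts{\mathrm{ts}}
\def\Loc{\mathbf{Loc}}
\def\BV{\mathbf{BV}}
\def\DQ{\mathbf{DQ}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\g{\mathfrak{g}}
\def\LPhi{\mathbb{L}\Phi}
\def\sk{\vspace{2mm}}

\title{BV quantization vs deformation quantization\\ for non-linear Lorentzian field theories}
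\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini, Musante and Schenkel identified the BV and the Moyal-Weyl quantizations of free BV theories endowed with a Green's witness. We extend this comparison to arbitrary, possibly non-linear, BV theories on globally hyperbolic Lorentzian manifolds, assuming only the time-slice axiom. A time-ordering map identifies every such theory, up to quasi-isomorphism, with the time-orderable prefactorization algebra of an algebraic quantum field theory that deforms a Poisson algebra. This correspondence is an equivalence of $\infty$-categories and it commutes with the classical limit. Consequently, the BV quantizations of a classical theory are equivalent to the deformation quantizations of its Peierls bracket, at every order in $\hbar$.
\end{abstract}

\paragraph*{Keywords:} BV formalism, deformation quantization, factorization algebras, algebraic quantum field theory, time-ordered products.
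\vspace{-2mm}
\paragraph*{MSC 2020:} 81T70, 81T20, 53D55, 18N70.

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A classical field theory on Lorentzian manifolds can be quantized along two routes. BV quantization \cite{CG,CG2} keeps the commutative product of observables and deforms the differential in the direction of the antibracket. Its outcome is a time-orderable prefactorization algebra \cite{BPS}. Deformation quantization deforms the product in the direction of the Peierls bracket, and its outcome is an algebraic quantum field theory (AQFT). The antibracket is local and of degree $1$, whereas the Peierls bracket is non-local and of degree $0$, so it is not evident that the two quantization problems have the same solutions.
\sk

Gwilliam and Rejzner \cite{GR} matched the two quantizations for the free Klein-Gordon field. Benini, Musante and Schenkel \cite[Theorem~4.9]{BMS} did so for linear gauge theories. For every natural collection of free BV theories with a Green's witness they found an isomorphism $T:\F\to\F_A$ from the BV quantization to the time-orderable prefactorization algebra of the Moyal-Weyl AQFT $A$. In \cite{GR2} factorization algebras are extracted from the interacting models that are constructed in perturbative AQFT. A second line of work compares the two axiomatic frameworks themselves, for ordinary target categories in \cite{BPS} and for cochain complexes in \cite{BCGS}, see also \cite{ACP}. These comparisons do not involve antibrackets, Poisson brackets or classical limits, hence they do not relate the two quantization problems.
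\sk

The proof in \cite{BMS} depends on linearity, since both the star product and $T$ are exponentials of constant pairings built from Green's operators. In this paper we remove the assumption that the theory is free, together with the Green's witness. The only remaining hypothesis is the time-slice axiom, which is necessary because it is one of the axioms for the AQFTs of \cite{BMS}. Our main result, Theorem~\ref{th:main}, says the following.
\begin{enumerate}[label=(\arabic*)]
\item Every BV theory that satisfies the time-slice axiom is weakly equivalent, through a time-ordering map $T$, to $\F_A$ for a deformation quantized AQFT $A$. If $\hbar$ is not a zero divisor, one can choose weakly equivalent models for which $T$ is an isomorphism.
\item Every deformation quantized AQFT that satisfies the time-slice axiom arises in this way, from an essentially unique BV theory. More precisely, the correspondence is an equivalence of $\infty$-categories.
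\item The equivalence holds over every commutative $\bbQ[\hbar]$-algebra and commutes with change of coefficients, in particular with the classical limit.
\end{enumerate}
Thus a classical BV theory determines a Poisson AQFT, and the BV quantizations of the former are equivalent to the deformation quantizations of the latter, see Corollary~\ref{cor:quant}. We do not claim that quantizations always exist. Rather, one problem is obstructed exactly when the other one is.
\sk

The theories to be compared are introduced in Definition~\ref{defi:theories}. A {\it BV theory} $B$ assigns to each spacetime a commutative algebra with a differential, whose failure to be a derivation is $\hbar$ times a local antibracket. Higher antibrackets, which come with higher powers of $\hbar$, are allowed. A {\it DQ theory} $A$ is an AQFT whose commutator is $\hbar$ times a Poisson bracket. They are related by a {\it time-ordering}, see Definition~\ref{defi:TO}. In the absence of $\hbar$-torsion this is a morphism $T:B\to\F_A$ such that
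\begin{equation}\label{eqn:kappa}
\kappa(x):=\hbar\,\log T\big(e^{x/\hbar}\big)
\end{equation}
has no poles in $\hbar$, where the exponential is taken in $B$ and the logarithm in $A$. For the map of \cite{BMS} and a linear observable $x$ one finds $\kappa(x)=x+\frac12\tau_D(x\otimes x)$, with $\tau_D$ the Dirac pairing. Hence $\kappa$ is a non-linear substitute for the Dirac propagator.
\sk

The proof has three steps. The first one, in Subsection~\ref{subsec:TO}, constructs the DQ theory $\Phi(B)$ that receives the universal time-ordering of $B$. When $B$ is the Chevalley-Eilenberg complex of a local $L_\infty$-algebra $V$, we show that $\Phi(B)$ is the enveloping algebra of an explicit Lie algebra $\g_V$. The second step, in Subsection~\ref{subsec:gV}, computes $\g_V$ up to quasi-isomorphism when $V$ is freely generated and when $V$ satisfies the time-slice axiom. Lorentzian geometry enters here, through Lemma~\ref{lem:ordered}, which takes over the role of Green's operators. The third step, in Section~\ref{sec:comparison}, resolves an arbitrary BV theory by Chevalley-Eilenberg complexes and deduces the comparison.
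\sk

Several ingredients are borrowed. The causal factorization of $T(e^{x/\hbar})$ and the associated retarded products belong to causal perturbation theory \cite{EG}; see \cite{DF} for their regularity in $\hbar$ and \cite{Norledge} for their Hopf algebraic structure. Higher antibrackets go back to \cite{Koszul,Kravchenko} and are known to arise from renormalization \cite{Frob}. For commutative targets, the regularity of \eqref{eqn:kappa} is the condition on morphisms in \cite{CL}. On the real line it is known that Chevalley-Eilenberg complexes produce enveloping algebras \cite{CG,Knudsen}. The case $\hbar=0$ of our theorem is a Lorentzian counterpart of the Poisson additivity theorem of Rozenblyum and Safronov \cite{Safronov}, which we do not use.
\sk

The paper is organized as follows. Section~\ref{sec:prelim} fixes our algebraic, geometric and homotopical conventions. Section~\ref{sec:TO} introduces the two kinds of theories, with examples, and studies time-orderings. Section~\ref{sec:comparison} passes between the two kinds of theories in both directions and proves Theorem~\ref{th:main}. Appendix~\ref{app:comb} contains two combinatorial lemmas.

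\section{\label{sec:prelim}Preliminaries}

\subsection{Cochain complexes and formal maps}
We fix a commutative $\bbQ$-algebra $R$ and an element $\hbar\in R$, which corresponds to $\mathrm{i}\hbar$ in \cite{BMS}. The main cases are $R=\bbC[\hbar]$, its truncations $\bbC[\hbar]/(\hbar^k)$, and $R=\bbC$ with a numerical value of $\hbar$, possibly $0$. Complexes and tensor products are over $R$, unless stated otherwise. The {\it weight} of an element of $\Sym^n V$ is $n$.
\sk

A complex is {\it semi-free} if it has a well-ordered homogeneous basis such that the differential of each basis element is a combination of smaller ones. A quasi-isomorphism between semi-free complexes is a homotopy equivalence. Homotopy equivalences are preserved by tensor products and, as $R$ is a $\bbQ$-algebra, by symmetric powers. We order finite multisets in a well-ordered set by comparing multiplicities at the largest element where they differ. This is a well-order, and it decreases when an element is replaced by finitely many smaller ones. It follows that tensor products and symmetric powers of semi-free complexes are semi-free. We shall often use that a map preserving exhaustive, increasing, well-ordered filtrations is a quasi-isomorphism if it is so on the associated graded complexes.
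\sk

A {\it formal map} $\varphi:V\to W$ of degree $p$ is a family of linear maps $\varphi_n:\Sym^nV\to W$ of degree $p$, for $n\geq1$. We write
\begin{equation}
\varphi(x):=\sum_{n\geq1}\frac{1}{n!}\,\varphi_n(x,\dots,x)\quad,\qquad
D_a\varphi(x):=\sum_{n\geq0}\frac{1}{n!}\,\varphi_{n+1}(a,x,\dots,x)\quad.
\end{equation}
In such formulas the variables are treated as having degree $0$. An identity between generating series stands for the family of its multilinear components, with signs given by the Koszul rule.

\subsection{BV algebras, DQ algebras and their envelopes}
\begin{defi}\label{defi:algebras}
\begin{enumerate}[label=(\alph*)]
\item An {\it $L_\infty$-algebra} is a complex $(V,\dd)$ with a formal map $\ell:V\to V$ of degree $1$ such that $\ell_1=\dd$ and $D_{\ell(x)}\ell(x)=0$.
\item A {\it BV algebra} is an $L_\infty$-algebra $B$ with a unital, associative and graded commutative product such that
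\begin{equation}\label{eqn:Leibniz}
D_1\ell=0\quad,\qquad D_{ab}\ell=(D_a\ell)\,b+a\,(D_b\ell)+\hbar\,D_aD_b\ell\quad.
\end{equation}
\item A {\it DQ algebra} is a unital associative dg algebra $A$ with a dg Lie bracket $\{-,-\}$ of degree $0$ that is a derivation of the product in each entry and satisfies $ab-ba=\hbar\,\{a,b\}$.
\end{enumerate}
Morphisms are cochain maps that strictly preserve all operations.
\end{defi}

With this convention, a dg Lie algebra $\mathfrak{l}$ gives an $L_\infty$-algebra $\mathfrak{l}[1]$. The lowest component of \eqref{eqn:Leibniz} is
\begin{equation}
\dd(ab)=(\dd a)\,b+a\,\dd b+\hbar\,\ell_2(a,b)\quad,
\end{equation}
and BV algebras with $\ell_n=0$ for $n\geq3$ are the Beilinson-Drinfeld algebras of \cite{CG2}. If $\hbar$ is invertible, then every differential $\dd$ with $\dd1=0$ on a graded commutative algebra extends to a unique BV algebra structure \cite{Koszul,Kravchenko}, given by
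\begin{equation}\label{eqn:Koszul}
\dd\,e^{x/\hbar}=\hbar^{-1}\,\ell(x)\,e^{x/\hbar}\quad.
\end{equation}
DQ algebras are also known as $\mathrm{BD}_1$-algebras. For $\hbar=0$ they are dg Poisson algebras, and a DQ algebra without $\hbar$-torsion is a dg algebra that is commutative modulo $\hbar$.
\sk

The forgetful functor from BV algebras to $L_\infty$-algebras has as its left adjoint the Chevalley-Eilenberg complex $\C_\hbar(V):=\Sym\,V$. For monomials $a_1,\dots,a_n$ one sets
\begin{equation}
\ell_n(a_1,\dots,a_n):=\sum\pm\,\hbar^{N-n}\,\ell_N(\text{chosen factors})\cdot(\text{remaining factors})\quad,
\end{equation}
where the sum runs over all choices of at least one factor from each $a_i$ and $N$ is the number of chosen factors. It suffices to check the axioms for free $L_\infty$-algebras over $\bbQ[\hbar]$, where one may invert $\hbar$ and obtains \eqref{eqn:Koszul}. The universal property holds because \eqref{eqn:Leibniz} determines all brackets from those of generators.
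\sk

The forgetful functor from DQ algebras to dg Lie algebras has a left adjoint $\U_\hbar$, and $\U:=\U_1$ is the usual enveloping algebra. By the Poincar\'e-Birkhoff-Witt theorem, which holds over $\bbQ[\hbar]$ at the level of operads, symmetrization is a natural isomorphism of complexes
\begin{equation}\label{eqn:PBW}
\Sym\,\g\;\cong\;\U_\hbar(\g)\quad.
\end{equation}
In particular, each morphism $\pi$ of dg Lie algebras is a retract of $\U(\pi)$ as a cochain map, and $\U_\hbar(\pi)$ is a homotopy equivalence of complexes whenever $\pi$ is.

\subsection{Lorentzian geometry and time-orderable prefactorization algebras}
We use the terminology of \cite[Section~2]{BMS}. Thus $\Loc_m$ is the category of oriented and time-oriented globally hyperbolic $m$-manifolds, with the isometric embeddings that preserve both orientations and have causally convex open image. Objects are non-empty and may be disconnected, and we tacitly pass to an equivalent small category. A morphism is {\it Cauchy} if its image contains a Cauchy surface. A functor from $\Loc_m$ to complexes satisfies the {\it time-slice axiom} if it sends Cauchy morphisms to quasi-isomorphisms.
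\sk

A {\it region} of $M\in\Loc_m$ is a non-empty causally convex open subset. Regions are objects of $\Loc_m$. For every non-empty open $O\subseteq M$, the causal future and past $J^\pm(O)$ and the {\it hull} $J^+(O)\cap J^-(O)$ are regions. We write
\begin{equation}
O\succ O'\quad:\Longleftrightarrow\quad J^+(O)\cap O'=\emptyset\quad\Longleftrightarrow\quad J^+(O)\cap J^-(O')=\emptyset\quad.
\end{equation}
The hull of $\bigcup_iO_i$ and the hull of $\bigcup_jO'_j$ are in this relation if and only if $O_i\succ O'_j$ for all $i,j$. Causal disjointness $O\perp O'$ means that $O\succ O'$ and $O'\succ O$. Morphisms preserve and reflect both relations.

\begin{lem}\label{lem:Cauchy}
Let $\Sigma$ be a Cauchy surface of $M$ and set $M^\pm:=I^\pm(\Sigma)$. If $O$ is a region with $J^\pm(O)=O$, then $O\cap M^\pm\subseteq O$ is a Cauchy morphism.
\end{lem}
\begin{proof}
Take the upper sign. An inextendible timelike curve $\gamma$ in $O$ is a final segment of an inextendible timelike curve in $M$, which eventually enters $M^+$ and stays there. Hence the part of $\gamma$ in $O\cap M^+$ is non-empty, connected and inextendible in this region. It follows that every Cauchy surface of $O\cap M^+$ is met exactly once by $\gamma$.
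\end{proof}

A tuple $(f_i:M_i\to N)$ is {\it time-ordered} if $f_i(M_i)\succ f_j(M_j)$ for $i<j$, and {\it time-orderable} if this holds after a permutation. Given a functor $V$ on $\Loc_m$, we write $x\succ y$ to indicate that $x,y\in V(N)$ range over the images of $V(f_1)$ and $V(f_2)$ for a time-ordered pair $(f_1,f_2)$. The notation $x\perp y$ is analogous.
\sk

A {\it time-orderable prefactorization algebra} consists of complexes $\F(M)$ and of cochain maps $\bigotimes_i\F(M_i)\to\F(N)$ for all time-orderable tuples, compatible with composition, identities and permutations. A functor $A$ from $\Loc_m$ to dg algebras such that $ab=ba$ for $a\perp b$ defines one, denoted by $\F_A$. Its complexes are the $A(M)$, and its structure maps push forward and multiply in a time-ordered way \cite{BPS}.

\subsection{\label{subsec:homotopy}Homotopy theory of algebras}
We shall need the following facts about algebras over a colored dg operad in characteristic zero \cite{Hinich,PS}. They apply over $R$, because multiplication by scalars can be counted among the unary operations of an operad over $\bbQ$.
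\begin{enumerate}[label=(H\arabic*)]
\item The algebras form a combinatorial model category, whose weak equivalences and fibrations are the color-wise quasi-isomorphisms and surjections. Every algebra has a {\it cellular} cofibrant replacement. This means that, as a graded algebra, it is free on a well-ordered set of generators, and that the differential of each generator involves only earlier ones.
\item The associated $\infty$-category is presentable. The forgetful functor $\mathsf{u}$ to collections of complexes indexed by the colors is conservative and preserves sifted colimits.
\end{enumerate}
By (H2), forgetful functors between such $\infty$-categories preserve sifted colimits too. We also use two general facts, see \cite[Section~4.7.3]{HA} and \cite[Section~5.5]{HTT}.
\begin{enumerate}[label=(H\arabic*),start=3]
\item If a conservative functor $G$ preserves geometric realizations and has a left adjoint $L$, then every object $B$ is the geometric realization of $(LG)^{\bullet+1}B$.
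\item A functor between presentable $\infty$-categories that preserves sifted colimits and finite coproducts has a right adjoint.
\end{enumerate}

\section{\label{sec:TO}Time-orderings}
This section introduces the theories that we compare and the structure that relates them. It then computes the universal instance of this structure for Chevalley-Eilenberg complexes.

\subsection{BV theories and DQ theories}
\begin{defi}\label{defi:theories}
\begin{enumerate}[label=(\alph*)]
\item A {\it local $L_\infty$-algebra}, respectively a {\it BV theory}, is a functor from $\Loc_m$ to $L_\infty$-algebras, respectively BV algebras, such that
\begin{equation}\label{eqn:local}
\ell(x+y)=\ell(x)+\ell(y)\qquad\text{for }x\succ y\quad.
\end{equation}
\item A {\it Lie theory}, respectively a {\it DQ theory}, is a functor from $\Loc_m$ to dg Lie algebras, respectively DQ algebras, such that $\{a,b\}=0$ for $a\perp b$.
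\end{enumerate}
\end{defi}

Condition \eqref{eqn:local} says that $\ell_n$ vanishes whenever its arguments split into two non-empty groups coming from a time-ordered pair. Hence the product of a BV theory $B$ is a cochain map on time-ordered pairs and, by induction using hulls, on all time-orderable tuples. This makes $B$ a time-orderable prefactorization algebra. A DQ theory satisfies Einstein causality, so it is an AQFT in the sense of \cite{BMS} as soon as it satisfies the time-slice axiom.
\sk

Each of the four notions is given by multilinear operations, multilinear identities and formulas for the differentials of the operations. They are therefore algebras over dg operads colored by the objects of $\Loc_m$, compare \cite{BS}. We denote the $\infty$-categories of BV theories and of DQ theories by $\BV_R$ and $\DQ_R$. The superscript $\ts$ indicates the full subcategory of theories that satisfy the time-slice axiom. Applied object-wise, $\C_\hbar$ and $\U_\hbar$ preserve the vanishing conditions of Definition~\ref{defi:theories} and are left Quillen functors.

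\begin{ex}\label{ex:free}
Let $(F,Q,(-,-),W)$ be a natural collection of free BV theories as in \cite{BMS} and take $R=\bbC[\hbar]$. Then $\big(\Sym(\mathfrak{F}_{\mathrm c}[1]),\mathcal{Q}+\hbar\,\Delta_{\mathrm{BV}}\big)$ is a BV theory and the Moyal-Weyl AQFT is a DQ theory. Both satisfy the time-slice axiom \cite[Section~4]{BMS}.
\end{ex}

\begin{ex}\label{ex:current}
Let $\mathfrak{l}$ be a natural complex of linear differential operators with a natural bi-differential dg Lie bracket. Its compactly supported sections form a local $L_\infty$-algebra $V=\mathfrak{l}_{\mathrm c}[1]\otimes\bbC[\hbar]$. The BV theory $\C_\hbar(V)$ is the factorization envelope, or current algebra, of \cite{CG}. Its antibracket is linear rather than constant. It satisfies the time-slice axiom whenever $V$ does, as one sees by filtering by weight. An example is the de Rham complex with coefficients in a finite-dimensional Lie algebra.
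\end{ex}

\begin{ex}\label{ex:interacting}
Take $R=\bbC[\lambda]/(\lambda^k)$ and $\hbar=0$. Consider a free theory as in Example~\ref{ex:free}, concentrated in finitely many degrees, and a natural polynomial local interaction $I$ that is divisible by $\lambda$ and solves the classical master equation. Examples are $\varphi^4$-theory and non-Abelian Yang-Mills and Chern-Simons theory. Following \cite{CG2}, let $B(M)$ consist of the polynomial functionals on $\mathfrak{F}(M)$, with coefficients in $R$, whose first derivative is a continuous polynomial map into the smooth sections supported in some compact set. The antibracket $\ell_2$ and the differential $\mathcal{Q}+\ell_2(I,-)$ make $B$ a BV theory.

To check the time-slice axiom we filter by powers of $\lambda$, which reduces us to $I=0$. The quasi-inverse and the homotopies in the proof of \cite[Theorem~3.13]{BMS} are built from Green's operators, differential operators and cut-off functions in time. They are continuous on compactly supported sections, and their formal adjoints are continuous on all smooth sections by the extension results of \cite{Bar}. So they act on each argument of a multilinear functional and preserve smoothness of its first derivatives. Their symmetrized tensor powers give a homotopy inverse of $B(f)$ for each Cauchy morphism $f$.
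\end{ex}

\subsection{\label{subsec:TO}The universal time-ordering}
Let $\kappa$ be a formal map of degree $0$ with values in a Lie algebra. Its {\it retarded products} are the Taylor coefficients $\rho_n(b_1,\dots,b_n;a):=D_{b_1}\cdots D_{b_n}\rho(a)\vert_{x=0}$ of the left logarithmic derivative
\begin{equation}\label{eqn:rho}
\rho(a):=\frac{1-e^{-\ad\,\kappa(x)}}{\ad\,\kappa(x)}\,\big(D_a\kappa(x)\big)\quad,\qquad \ad\,\kappa:=\{\kappa,-\}\quad.
\end{equation}
They satisfy the Maurer-Cartan equation, known in field theory as the GLZ relation,
\begin{equation}\label{eqn:GLZ}
D_a\rho(b)-D_b\rho(a)+\{\rho(a),\rho(b)\}=0\quad.
\end{equation}
Since $\rho_{n-1}$ equals $\kappa_n$ plus iterated brackets of the $\kappa_k$ with $k<n$, one recovers $\kappa$ from $\rho$ by Lie polynomials. We denote by $\BCH(u,v)=u+v+\frac12\{u,v\}+\cdots$ the Baker-Campbell-Hausdorff series.

\begin{defi}\label{defi:TO}
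A {\it time-ordering} of a local $L_\infty$-algebra $V$ in a Lie theory $\g$ is a natural formal map $\kappa:V\to\g$ of degree $0$ such that
\begin{enumerate}[label=(T\arabic*)]
\item $\dd\,\kappa(x)=D_{\ell(x)}\kappa(x)$;
\item $\kappa(x+y)=\BCH\big(\kappa(x),\kappa(y)\big)$ for $x\succ y$.
\end{enumerate}
For a time-ordering of a BV theory $B$ in a DQ theory $A$ we require in addition that
\begin{enumerate}[label=(T\arabic*),start=3]
\item $\rho(1)=1$ and $\rho(ab)=\rho(a)\,\rho(b)+\hbar\,D_a\rho(b)$.
\end{enumerate}
In this case we call $T:=\kappa_1$ the {\it time-ordering map}.
\end{defi}

\begin{lem}\label{lem:T}
\begin{enumerate}[label=(\alph*)]
\item The time-ordering map is a morphism $T:B\to\F_A$ of time-orderable prefactorization algebras.
\item Let $\hbar$ be invertible. Then (T3) holds if and only if $e^{\kappa(x)/\hbar}=T(e^{x/\hbar})$. In this case (T1) is equivalent to $\dd\,T=T\,\dd$, and (T2) is equivalent to $T(ab)=T(a)\,T(b)$ for $a\succ b$.
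\end{enumerate}
\end{lem}
\begin{proof}
(a) The linear component of (T1) says that $T$ is a cochain map. Setting $x=0$ in (T3) gives $T(1)=1$ and
\begin{equation}
T(ab)=T(a)\,T(b)+\hbar\,\big(\kappa_2(a,b)-\tfrac12\{Ta,Tb\}\big)\quad.
\end{equation}
For $a\succ b$ the last term vanishes by (T2). Longer time-ordered tuples follow by induction, since $a_1\succ a_2\cdots a_n$.
\sk

(b) Put $E(x):=e^{\kappa(x)/\hbar}$. The formula for the derivative of an exponential gives $\hbar\,D_aE=E\,\rho(a)$, hence $\hbar^2D_aD_bE=E\,\big(\rho(a)\rho(b)+\hbar\,D_a\rho(b)\big)$. So (T3) is equivalent to $\hbar\,D_1E=E$ and $D_{ab}E=\hbar\,D_aD_bE$. These equations hold precisely when the Taylor coefficients of $E$ are $\hbar^{-n}\,T(a_1\cdots a_n)$ for all $n\geq0$. Finally, (T1) is equivalent to $\dd E=D_{\ell}E$, whose right-hand side is $T(\dd\,e^{x/\hbar})$ by \eqref{eqn:Koszul}, and (T2) is equivalent to $E(x+y)=E(x)E(y)$.
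\end{proof}

Thus Definition~\ref{defi:TO} expresses the regularity of \eqref{eqn:kappa} in a form that makes sense for every $\hbar$.

\begin{defi}\label{defi:Phi}
For a BV theory $B$, we denote by $\Phi(B)$ the DQ theory generated by symbols $\kappa_n(b_1,\dots,b_n)$, for $b_i\in B(M)$ and $M\in\Loc_m$, subject to the condition that they form a time-ordering. For a local $L_\infty$-algebra $V$, we define the Lie theory $\g_V$ in the same way.
\end{defi}

The Lie theory $\g_V$ can be described one spacetime at a time. Namely, $\g_V(M)$ is the free dg Lie algebra on the subcomplex $\Sym^{>0}V(M)\subseteq\C_1(V(M))$, modulo (T2). Indeed, the differential of the generators encodes (T1), and it preserves the relations because of \eqref{eqn:local}. Moreover, for $x\perp y$ relation (T2) forces $e^{\kappa(x)}$ and $e^{\kappa(y)}$ to commute, hence also $\kappa(x)$ and $\kappa(y)$. As a graded Lie algebra $\g_V$ does not depend on $\ell$, and it is graded by weight.
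\sk

Define the cochain map $S:\C_1(V)\to\U(\g_V)$ by $S(e^x):=e^{\kappa(x)}$. Passing from $\kappa$ to $S$ is a triangular change of generators. Hence $\U(\g_V)(M)$ is the algebra generated by symbols $S(a)$, linear in $a\in\Sym^{>0}V(M)$, with the relations
\begin{equation}\label{eqn:Bogoliubov}
S(ab)=S(a)\,S(b)\qquad\text{for }a\succ b\quad.
\end{equation}

\begin{propo}\label{propo:Wick}
Let $V$ be a local $L_\infty$-algebra and $A$ a DQ theory. Every time-ordering of $V$ in the Lie theory underlying $A$ extends uniquely to a time-ordering of the BV theory $\C_\hbar(V)$ in $A$. Consequently,
\begin{equation}
\Phi\big(\C_\hbar(V)\big)\;\cong\;\U_\hbar(\g_V)\quad.
\end{equation}
\end{propo}
\begin{proof}
{\it Uniqueness.} Consider a retarded product $\rho_n$ whose $n+1$ arguments are monomials of total weight $N$. We claim that (T3) and \eqref{eqn:GLZ} express it as a $\bbQ[\hbar]$-linear combination of products and brackets of retarded products with arguments in $V$. If an argument equals $1$, then \eqref{eqn:GLZ} moves it to the last slot and $\rho(1)=1$ applies. Otherwise $n+1\leq N$. We argue by induction on $N$ and, for fixed $N$, by descending induction on $n$. For $n+1=N$ all arguments lie in $V$. For $n+1<N$ some argument is a product $ab$ of monomials of positive weight. By \eqref{eqn:GLZ} we may move it to the last slot, at the cost of brackets of retarded products of smaller weight. Then (T3) yields products of retarded products of smaller weight, plus $\hbar\,\rho_{n+1}$ in weight $N$. This proves the claim, and with it uniqueness.
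\sk

{\it Existence.} Forget spacetimes and differentials for a moment. Let $\kappa:V'\to A'$ be a formal map from a free graded $\bbQ[\hbar]$-module to a graded DQ algebra without $\hbar$-torsion. Define $T:\Sym\,V'\to A'[\hbar^{-1}]$ by $T(e^{x/\hbar}):=e^{\kappa(x)/\hbar}$ for $x\in V'$, and extend $\kappa$ to $\Sym\,V'$ by \eqref{eqn:kappa}. The extension satisfies (T3) by Lemma~\ref{lem:T}(b), so it takes values in $A'$ by the claim above.

Apply this to the free DQ algebra $A'$ on $\Sym^{>0}V'$, which has no $\hbar$-torsion by \eqref{eqn:PBW}, with its tautological formal map. We obtain universal formulas for the value of $\kappa_n$ on monomials, multilinear in their factors. These formulas define a natural extension satisfying (T3) for arbitrary $R$, $V$, $A$ and $\kappa$. The two remaining axioms are multilinear identities. So each of them may be checked in a triple $(V',A',\kappa)$ as above that maps to the given one and reaches all the arguments involved.

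For (T1), let $V'$ be the free $L_\infty$-algebra on a complex of free $\bbQ[\hbar]$-modules surjecting onto $V(M)$. Let $A'$ be the free DQ algebra on the complex $\Sym^{>0}V'\subseteq\C_1(V')$. It maps to $A(M)$ as a dg algebra because (T1) holds on $V$. Since (T1) also holds on $V'$, we have $\dd\,T(e^{x/\hbar})=T(\dd\,e^{x/\hbar})$ for $x\in V'$. Thus $T$ is a cochain map on $\C_\hbar(V')$, and Lemma~\ref{lem:T}(b) gives (T1) on $\C_\hbar(V')$.

For (T2), fix a time-ordered pair $(f_i:M_i\to N)$ and let $V'=V_1\oplus V_2$, where $V_i$ is a free graded module surjecting onto $V(M_i)$. Let $A'$ be free on $\Sym^{>0}V_1\oplus\Sym^{>0}V_2$, and define $\kappa$ on $V'$ by the formula in (T2). This triple maps to the given one at $N$ because (T2) holds on $V$. By construction $T(ab)=T(a)T(b)$ for $a\in\Sym\,V_1$ and $b\in\Sym\,V_2$. As in Lemma~\ref{lem:T}(b), this gives (T2) for $x\in\Sym\,V_1$ and $y\in\Sym\,V_2$.
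\sk

The last assertion follows because both sides corepresent the same functor.
\end{proof}

\subsection{\label{subsec:gV}Properties of \texorpdfstring{$\g_V$}{the universal Lie theory}}
Let $X=(X(M))_{M\in\Loc_m}$ be a collection of complexes. We denote the free local $L_\infty$-algebra on $X$ by $\mathsf{L}(X)$ and the free Lie theory by $\mathfrak{f}(X)$. At $M$, both are generated by $\bigoplus_{f:M'\to M}X(M')$. We say that the generators in the summand $f$ have {\it carrier} $f(M')$. The only relations in $\mathfrak{f}(X)(M)$ are that generators with causally disjoint carriers commute.
\sk

The free $L_\infty$-algebra on these generators is spanned by rooted trees, with generators at the leaves and brackets $\ell_n$, $n\geq2$, at the vertices. Call a vertex {\it split} if its inputs can be divided into two non-empty groups such that $O\succ O'$ for all carriers $O$ of leaves in the first group and $O'$ of leaves in the second. Taking hulls shows that trees with a split vertex vanish in every local $L_\infty$-algebra. They span an ideal that is closed under pushforwards. It is also closed under the differential, because when a split vertex is expanded into two vertices, one of these is split. The quotient satisfies \eqref{eqn:local}, hence it is $\mathsf{L}(X)(M)$.

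\begin{propo}\label{propo:freecase}
The morphism $\mathfrak{f}(X)\to\g_{\mathsf{L}(X)}$ induced by $\kappa_1$ is a homotopy equivalence of complexes at each $M$.
\end{propo}
\begin{proof}
Both sides are direct sums, over unordered tuples $(f_i:M_i\to M)$, of the coinvariants of $K\otimes_\bbQ\bigotimes_iX(M_i)$ under a finite group. Here $K$ is the multilinear component, over $\bbQ$, for $n$ distinct closed generators of degree $0$ with carriers $f_i(M_i)$. By semisimplicity it suffices to prove that the map is a quasi-isomorphism on these components. By \eqref{eqn:PBW} we may do so after applying $\U$.

Monomials in $\mathsf{L}(X)(M)$ are forests. For a non-empty subset $Y\subseteq\{1,\dots,n\}$, let $I(Y)$ be the span of the forests with set of leaves $Y$ that are {\it indecomposable}, i.e.\ not of the form $ab$ with $a\succ b$. The differential of $\C_1$ either expands a vertex or grafts several trees onto a new root. Neither operation makes an indecomposable forest decomposable, so $I(Y)$ is a subcomplex. By \eqref{eqn:Bogoliubov} and Lemma~\ref{lem:presentation}, the multilinear component of $\U(\g_{\mathsf{L}(X)})$ is the direct sum of the complexes
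\begin{equation}
I(Y_1)\otimes\cdots\otimes I(Y_k)\quad,
\end{equation}
over ordered partitions $(Y_1,\dots,Y_k)$ of $\{1,\dots,n\}$ modulo transpositions of adjacent causally disjoint blocks.

Suppose that $Y$ has at least two elements. Then the trees form a subcomplex of $I(Y)$, and the quotient is spanned by the indecomposable forests with at least two trees. Grafting all trees onto a new root maps the latter bijectively onto the former, because the new root is non-split exactly when the forest is indecomposable. Hence $I(Y)$ is the cone of an isomorphism and is acyclic. The remaining summands, in which all blocks are singletons, form the multilinear component of $\U(\mathfrak{f}(X))$.
\end{proof}

We turn to local $L_\infty$-algebras that satisfy the time-slice axiom. Fix $M\in\Loc_m$.

\begin{defi}
A {\it complex with carriers} on $M$ is a semi-free complex $V$ together with a region $c(e)\subseteq M$ for each basis element $e$, such that $\dd e$ involves only basis elements with carrier contained in $c(e)$. We write $V(O)$ for the subcomplex spanned by the basis elements with $c(e)\subseteq O$. We say that $V$ is {\it Cauchy constant} if $V(O)\to V(O')$ is a quasi-isomorphism for every Cauchy inclusion of regions $O\subseteq O'$.
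\end{defi}

If $V$ is a cellular local $L_\infty$-algebra, then $V(M)$ is a complex with carriers. Its basis consists of the non-zero trees, and the carrier of a tree is the hull of the union of the carriers of its leaves. The differential either decreases the multiset of leaves, without enlarging the carrier, or keeps this multiset and adds a vertex. This provides the well-order. The subcomplex $V(O)$ is the value of the functor $V$ on $O$, so the time-slice axiom implies Cauchy constancy.
\sk

Tensor products and positive symmetric powers of complexes with carriers have carriers, again given by hulls, and these operations preserve Cauchy constancy. We denote by
\begin{equation}\label{eqn:ltimes}
V_1\ltimes\cdots\ltimes V_k\;\subseteq\;V_1\otimes\cdots\otimes V_k
\end{equation}
the subcomplex spanned by the $e_1\otimes\cdots\otimes e_k$ with $c(e_i)\succ c(e_j)$ for all $i<j$.

\begin{lem}\label{lem:ordered}
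If $V_1,\dots,V_k$ are Cauchy constant, then \eqref{eqn:ltimes} is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $k=2$. Take $M^\pm$ as in Lemma~\ref{lem:Cauchy} and put $\overline{V}:=V_1/V_1(M^+)$. For every region $O=J^+(O)$, the subcomplex $\overline{V}(O)=V_1(O)/V_1(O\cap M^+)$ is acyclic by that lemma. We construct a contraction $h$ of $\overline{V}$ by induction over its basis, such that $h(e)\in\overline{V}(J^+(c(e)))$. If $h$ is defined on all smaller basis elements, then $e-h(\dd e)$ is a cocycle in this acyclic complex, and we let $h(e)$ be a primitive.

Using the basis, lift $h$ to a map $h^+$ on $V_1$ that vanishes on $V_1(M^+)$. The cochain map $p^+:=\id-\dd\,h^+-h^+\dd$ takes values in $V_1(M^+)$, and both $h^+$ and $p^+$ send $e$ into $V_1(J^+(c(e)))$. Reversing time gives maps $h^-$ and $p^-$ on $V_2$. Since $O\succ O'$ implies $J^+(O)\succ J^-(O')$, the homotopy
\begin{equation}
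h^+\otimes\id+p^+\otimes h^-
\end{equation}
between $\id$ and $p^+\otimes p^-$ preserves $V_1\ltimes V_2$. Since $M^+\succ M^-$, the image of $p^+\otimes p^-$ lies in $V_1\ltimes V_2$. Hence $(V_1\otimes V_2)/(V_1\ltimes V_2)$ is contractible.

For $k>2$, put $V':=V_2\ltimes\cdots\ltimes V_k$. The induction hypothesis, applied in each region of $M$, shows that $V'$ is Cauchy constant. Then both inclusions in
$V_1\ltimes\cdots\ltimes V_k=V_1\ltimes V'\subseteq V_1\otimes V'\subseteq V_1\otimes\cdots\otimes V_k$
are quasi-isomorphisms.
\end{proof}

\begin{theo}\label{th:envelope}
Let $V$ be a cellular local $L_\infty$-algebra that satisfies the time-slice axiom. Then $\kappa_1:V\to\g_V$ and $T:\C_\hbar(V)\to\U_\hbar(\g_V)$ are quasi-isomorphisms at each $M$.
\end{theo}
\begin{proof}
We evaluate all functors at $M$. Both maps preserve the weight and do not depend on $\ell$, while the brackets $\ell_n$ with $n\geq2$ lower the weight. Filtering by weight, we may assume that $\ell=\ell_1$. From now on we only use that $V$ is a Cauchy constant complex with carriers.
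\sk

Let $F_n:=\Sym^nV$ and let $G_n$ be the weight $n$ part of $\U(\g_V)$. Both are graded by multisets of basis elements of $V$, with free components, and the differential decreases the multiset. Hence both are semi-free. We show by induction on $n\geq1$ that $S:F_n\to G_n$ is a quasi-isomorphism. By \eqref{eqn:Bogoliubov}, $S$ induces a map of bar complexes
\begin{equation}\label{eqn:bar}
\bigoplus_{k\geq1}\ \bigoplus_{n_1+\dots+n_k=n}\big(F_{n_1}\ltimes\cdots\ltimes F_{n_k}\big)[k]\;\longrightarrow\;
\bigoplus_{k\geq1}\ \bigoplus_{n_1+\dots+n_k=n}\big(G_{n_1}\otimes\cdots\otimes G_{n_k}\big)[k]\quad.
\end{equation}
Here all $n_i\geq1$, and the differential is the sum of the internal one and of the alternating sum of the multiplications of adjacent factors. Filtering by multisets removes the internal differential, so \eqref{eqn:bar} is a quasi-isomorphism by Lemma~\ref{lem:bar}. Now filter by $k$ instead. The components with $k\geq2$ are quasi-isomorphisms by Lemma~\ref{lem:ordered} and the induction hypothesis. Therefore so is the component with $k=1$, which completes the induction.
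\sk

Since $\ell=\ell_1$, the formula $\kappa(x)=x$ defines a time-ordering of $V$ in $V$, regarded as a Lie theory with zero bracket. Let $\pi:\g_V\to V$ be the corresponding morphism. Then $\U(\pi)\circ S=\id$, so $\U(\pi)$ is a quasi-isomorphism of semi-free complexes and hence a homotopy equivalence. By \eqref{eqn:PBW}, $\pi$ and $\U_\hbar(\pi)$ are homotopy equivalences too. We have $\pi\circ\kappa_1=\id$. We also have $\U_\hbar(\pi)\circ T=\id$ by the uniqueness in Proposition~\ref{propo:Wick}, because $\kappa(x)=x$ is a time-ordering of $\C_\hbar(V)$ in $\U_\hbar(V)=\Sym\,V$. Both claims follow.
\end{proof}

\section{\label{sec:comparison}Quantizations and comparison}
We now derive the functor $\Phi$, construct its adjoint and show that the two are mutually inverse in the presence of the time-slice axiom.

\subsection{From BV theories to DQ theories}
Triples $(B,A,\kappa)$ consisting of a BV theory, a DQ theory and a time-ordering are again algebras over a colored dg operad. The forgetful functor $(B,A,\kappa)\mapsto B$ is right Quillen, with left adjoint $B\mapsto(B,\Phi(B),\kappa)$. Composing the derived left adjoint with the forgetful functor $(B,A,\kappa)\mapsto A$ gives a functor
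\begin{equation}
\LPhi:\BV_R\longrightarrow\DQ_R\quad.
\end{equation}
It is computed by applying $\Phi$ to a cofibrant replacement, and it preserves sifted colimits by Subsection~\ref{subsec:homotopy}. The time-ordering map defines a natural transformation $T:\mathsf{u}\to\mathsf{u}\,\LPhi$ between the underlying collections of complexes.

\begin{propo}\label{propo:unit}
If $B\in\BV_R^\ts$, then $T_B:\mathsf{u}B\to\mathsf{u}\,\LPhi(B)$ is an equivalence.
\end{propo}
\begin{proof}
Let $G$ be the forgetful functor from BV theories to local $L_\infty$-algebras and $\mathbb{L}\C_\hbar$ its left adjoint. The latter preserves the time-slice axiom, as one sees by taking a cellular model and filtering by weight. By (H3), $B$ is the geometric realization of $(\mathbb{L}\C_\hbar\,G)^{\bullet+1}B$. Each term is therefore equivalent to a cofibrant BV theory $\C_\hbar(V)$, where $V$ is cellular and satisfies the time-slice axiom. For these the claim is Proposition~\ref{propo:Wick} combined with Theorem~\ref{th:envelope}. It follows for $B$ because $\mathsf{u}$ and $\mathsf{u}\,\LPhi$ preserve geometric realizations.
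\end{proof}

\subsection{From DQ theories to BV theories}
\begin{propo}\label{propo:adjoint}
The functor $\LPhi$ has a right adjoint $\Psi$. If $\varepsilon$ denotes the counit, then the composite $\mathsf{u}(\varepsilon_A)\circ T_{\Psi A}:\mathsf{u}\Psi A\to\mathsf{u}A$ is an equivalence for every $A\in\DQ_R$.
\end{propo}
\begin{proof}
The free BV theory on a collection $X$ is $\C_\hbar(\mathsf{L}(X))$ and the free DQ theory is $\U_\hbar(\mathfrak{f}(X))$. Restricting $T$ to the generators induces a natural morphism
\begin{equation}\label{eqn:mate}
\U_\hbar(\mathfrak{f}(X))\longrightarrow\Phi\big(\C_\hbar(\mathsf{L}(X))\big)\cong\U_\hbar\big(\g_{\mathsf{L}(X)}\big)\quad,
\end{equation}
which is a weak equivalence by Proposition~\ref{propo:freecase} and \eqref{eqn:PBW}. Hence $\LPhi$ preserves finite coproducts of free objects. By (H3) every object is a geometric realization of free ones. Since $\Delta^{\mathrm{op}}$ is sifted and $\LPhi$ preserves sifted colimits, it preserves all finite coproducts, and (H4) provides $\Psi$. Passing to right adjoints in \eqref{eqn:mate} gives an equivalence $\mathsf{u}\Psi\to\mathsf{u}$. By naturality of $T$ it is the stated composite.
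\end{proof}

The next result realizes the time-ordering map as an isomorphism. Its proof is an algebraic version of the Epstein-Glaser construction \cite{EG}.

\begin{propo}\label{propo:strict}
Suppose that $\hbar$ is not a zero divisor in $R$ and let $A$ be a cellular DQ theory. Then there are a BV theory $B$ and a time-ordering of $B$ in $A$ such that $T:B\to\F_A$ is an isomorphism.
\end{propo}
\begin{proof}
We first ignore the differential. Then $A=\U_\hbar(\mathfrak{f}(X))$ for a collection $X$ of free graded modules. Let $V$ be the graded functor underlying $\mathfrak{f}(X)$, with $\ell=0$. Each $V(M)$ is graded by multisets of generators, with free components. A basis adapted to this grading has carriers, given by hulls.

We claim that $\g_V(M)$ is generated by the elements $\kappa_n(a)$, for $a$ an indecomposable monomial of weight $n$, with the only relations that those with $a\perp b$ commute. Let $\mathfrak{h}$ be the Lie algebra with this presentation. Lemma~\ref{lem:presentation} identifies $\U(\g_V)(M)$ with $\U(\mathfrak{h})$ by means of the generators $S(a)$. Since $\kappa_n(a)$ equals $S(a)$ plus words of length at least two, the map $\mathfrak{h}\to\g_V(M)$ induces an endomorphism of $\U(\mathfrak{h})$ that is unitriangular for the word length. The word length is bounded in each weight, so this endomorphism is invertible, and the claim follows from \eqref{eqn:PBW}.

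We can therefore define $\g_V\to\mathfrak{f}(X)$ by $\kappa_1(v)\mapsto v$ and by $\kappa_n(a)\mapsto0$ for all indecomposable $a$ of weight $n\geq2$. This is natural, because the span of these monomials does not depend on the adapted basis and is preserved by pushforwards. Proposition~\ref{propo:Wick}, with zero differentials, now gives a natural formal map $\kappa$ from $B:=\Sym\,V$ to $A$ that satisfies (T2) and (T3). For $x\in V$ we have $T(e^{x/\hbar})=e^{\kappa(x)/\hbar}$. Hence $T$ agrees on $\Sym^nV$ with \eqref{eqn:PBW}, up to products of fewer than $n$ elements of $\mathfrak{f}(X)$. So $T$ is an isomorphism.

Now restore the differential $\dd$ of $A$. As $\kappa_1=T$ is invertible, (T1) can be solved recursively for a unique natural formal map $\ell:B\to B$. The remaining axioms may be checked after inverting $\hbar$, since $B(M)$ is a free module. There, the computation in Lemma~\ref{lem:T}(b) shows that $\ell$ is given by \eqref{eqn:Koszul} for the differential $T^{-1}\dd\,T$. Thus $B(M)$ is a BV algebra. Since $T(ab)=T(a)T(b)$ for $a\succ b$, this differential obeys the Leibniz rule on $e^{x/\hbar}e^{y/\hbar}$ for $x\succ y$, which is \eqref{eqn:local}.
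\end{proof}

\subsection{Comparison}
We can now prove our main result.

\begin{theo}\label{th:main}
Let $m\geq1$, let $R$ be a commutative $\bbQ$-algebra and let $\hbar\in R$.
\begin{enumerate}[label=(\alph*)]
\item Let $B$ be a BV theory on $\Loc_m$ that satisfies the time-slice axiom and let $\widetilde{B}\to B$ be a cofibrant replacement. Then the DQ theory $A:=\Phi(\widetilde{B})$ satisfies the time-slice axiom, and
\begin{equation}
B\;\longleftarrow\;\widetilde{B}\;\overset{T}{\longrightarrow}\;\F_A
\end{equation}
are quasi-isomorphisms of time-orderable prefactorization algebras. If $B$ has a time-ordering in a DQ theory $A'$ whose time-ordering map is a quasi-isomorphism, then $A'$ is weakly equivalent to $A$.
\item This construction is an equivalence of $\infty$-categories
\begin{equation}
\LPhi:\BV_R^\ts\;\overset{\simeq}{\longrightarrow}\;\DQ_R^\ts\quad.
\end{equation}
\item The equivalence commutes with derived change of coefficients along every homomorphism $R\to R'$ of $\bbQ[\hbar]$-algebras.
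\item If $\hbar$ is not a zero divisor, then $B$ and $A$ can be replaced by weakly equivalent theories that are related by a time-ordering for which $T$ is an isomorphism.
\end{enumerate}
\end{theo}
\begin{proof}
(a) The map $T$ is a morphism by Lemma~\ref{lem:T}(a) and a quasi-isomorphism by Proposition~\ref{propo:unit}. Being natural in $M$, it transfers the time-slice axiom to $A$. A time-ordering of $B$ in $A'$ induces a morphism $A\to A'$ that is compatible with the time-ordering maps. If both of these are quasi-isomorphisms, then so is this morphism.
\sk

(b) The equivalence of Proposition~\ref{propo:adjoint} is compatible with pushforwards, so $\Psi$ preserves the time-slice axiom. Together with (a), this shows that the adjunction restricts to $\BV_R^\ts$ and $\DQ_R^\ts$. For $A\in\DQ_R^\ts$, both $T_{\Psi A}$ and $\mathsf{u}(\varepsilon_A)\circ T_{\Psi A}$ are equivalences, hence so is the counit $\varepsilon_A$. For $B\in\BV_R^\ts$, let $\eta_B$ be the unit. Naturality of $T$ and a triangle identity give
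\begin{equation}
\big(\mathsf{u}(\varepsilon_{\LPhi B})\circ T_{\Psi\LPhi B}\big)\circ\mathsf{u}(\eta_B)=T_B\quad.
\end{equation}
By Propositions~\ref{propo:unit} and~\ref{propo:adjoint}, $\eta_B$ is an equivalence.
\sk

(c) The functors $R'\otimes_R(-)$ are left Quillen. They commute with $\Phi$, because the relations in Definition~\ref{defi:Phi} have coefficients in $\bbQ[\hbar]$. It remains to see that their derived functors preserve the time-slice axiom, and for this it suffices that cellular theories have semi-free underlying complexes. In both cases these complexes are graded by multisets of generators, with free components. For a DQ theory the differential decreases the multiset. For a BV theory it either decreases the multiset or adds a vertex to a forest.
\sk

(d) Apply Proposition~\ref{propo:strict} to a cellular replacement $A'$ of $A$. The resulting BV theory $B'\cong\F_{A'}$ satisfies the time-slice axiom. By (a) we have $\LPhi(B')\simeq A'\simeq\LPhi(B)$, and (b) gives $B'\simeq B$.
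\end{proof}

Let $R\to R_0$ be a homomorphism that sends $\hbar$ to $0$, and let $B_0\in\BV_{R_0}^\ts$ be a classical BV theory. Then $P:=\LPhi(B_0)$ is an AQFT with values in dg Poisson algebras, and we call its bracket the {\it Peierls bracket} of $B_0$. The {\it BV quantizations} of $B_0$ over $R$ form the fiber of $\BV_R^\ts\to\BV_{R_0}^\ts$ over $B_0$. The {\it deformation quantizations} of $P$ form the fiber of $\DQ_R^\ts\to\DQ_{R_0}^\ts$ over $P$.

\begin{cor}\label{cor:quant}
The $\infty$-categories of BV quantizations of $B_0$ and of deformation quantizations of $P$ are equivalent, and corresponding quantizations have weakly equivalent time-orderable prefactorization algebras. A BV quantization over $R_0[\hbar]/(\hbar^k)$ extends to $R_0[\hbar]/(\hbar^{k+1})$ if and only if the corresponding deformation quantization does.
\end{cor}
\begin{proof}
Take fibers in the commutative squares provided by Theorem~\ref{th:main}(b) and (c), and use~(a).
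\end{proof}

\begin{rem}
On cohomology the bracket of $A$ is computed from the antibracket of $B$ as follows. Given two classes $[a],[b]$ of $B(M)$, choose representatives $a^\pm,b^\pm$ coming from the regions $M^\pm$ of Lemma~\ref{lem:Cauchy}, and write $a^+\otimes b^--a^-\otimes b^+=\dd\xi$. The quadratic component of (T1) is $\dd\,\kappa_2-\kappa_2\,\dd=T\,\ell_2$. By (T2), $\kappa_2(\dd\xi)$ represents the bracket of $[Ta]$ and $[Tb]$. Hence
\begin{equation}
\big\{[Ta],[Tb]\big\}=-\big[T\,\ell_2(\xi)\big]\quad.
\end{equation}
This is a retarded-minus-advanced formula in which no Green's operator appears.
\end{rem}

\begin{rem}
Part (a) of Theorem~\ref{th:main} applies in particular to all theories with values in Beilinson-Drinfeld algebras. The inverse construction may produce brackets $\ell_n$ with $n\geq3$, and we do not claim that these can always be removed.
\end{rem}

\begin{ex}
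For the free theories of Example~\ref{ex:free}, consider the isomorphism $T=\exp(\hbar\,\Delta_D)$ of \cite[Theorem~4.9]{BMS}. For a linear observable $x$ we have
\begin{equation}
T\big(e^{x/\hbar}\big)=\exp\Big(\hbar^{-1}\big(x+\tfrac12\,\tau_D(x\otimes x)\big)\Big)\quad,
\end{equation}
and the commutative and the Moyal-Weyl exponentials agree on such elements. So \eqref{eqn:kappa} has no poles on linear observables. By the recursion in the proof of Proposition~\ref{propo:Wick} it has no poles at all, hence it is a time-ordering by Lemma~\ref{lem:T}(b). Theorem~\ref{th:main}(a) then shows that $\LPhi$ sends the BV quantization to the Moyal-Weyl AQFT. Our equivalence therefore extends the comparison of \cite{BMS}, and at $\hbar=0$ it returns the unshifted Poisson structure $\tau_{(0)}$ used there.
\end{ex}

\begin{ex}
For a current algebra $\C_\hbar(V)$ as in Example~\ref{ex:current}, with $V$ satisfying the time-slice axiom, choose a cellular replacement $\widetilde{V}\to V$. Filtering by weight shows that $\C_\hbar(\widetilde{V})\to\C_\hbar(V)$ is a cofibrant replacement. The corresponding AQFT is thus the enveloping algebra $\U_\hbar(\g_{\widetilde{V}})$ of a Lie theory that is quasi-isomorphic to $V$, by Theorem~\ref{th:envelope}. For the interacting theories of Example~\ref{ex:interacting}, including non-Abelian Yang-Mills and Chern-Simons theory, Corollary~\ref{cor:quant} identifies the locally covariant BV quantizations with the locally covariant deformation quantizations, at each order in $\lambda$ and $\hbar$.
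\end{ex}

\appendix
\section{\label{app:comb}Combinatorics of time-ordered monomials}
Let $V$ be a free graded module whose basis elements, called {\it letters}, carry a binary relation $\succ$. In the main text this relation comes from the carriers. For monomials of positive weight, write $a\succ b$ if this holds for each letter of $a$ and each letter of $b$, and write $a\perp b$ if $a\succ b$ and $b\succ a$. A monomial of positive weight is {\it indecomposable} if it is not of the form $\pm ab$ with $a\succ b$. Let $G$ be the algebra with generators $S(a)$ and relations \eqref{eqn:Bogoliubov}.
\sk

All objects below are graded by multisets of letters. The component of $\{e_1,\dots,e_n\}$ is obtained from the multilinear component over $\bbQ$ for distinct letters $1,\dots,n$ of degree $0$, with $i\succ j$ if and only if $e_i\succ e_j$. One tensors it with $R\,e_1\otimes\cdots\otimes e_n$ and takes coinvariants under the permutations that fix $(e_1,\dots,e_n)$. This operation is exact and produces free modules. It therefore suffices to treat the multilinear case, in which monomials are non-empty subsets of $\{1,\dots,n\}$.

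\begin{lem}\label{lem:presentation}
The algebra $G$ is generated by the $S(a)$ with $a$ indecomposable, subject only to the relations that $S(a)$ and $S(b)$ graded commute for $a\perp b$.
\end{lem}
\begin{proof}
For $i\neq j$, draw an arrow $i\to j$ if $i\succ j$ fails. A subset $Z$ of a monomial $Y$ satisfies $Z\succ Y\setminus Z$ if and only if no arrow leads from $Z$ to $Y\setminus Z$. Hence $Y$ is indecomposable if and only if its directed graph is strongly connected. The ordered partitions $(Y_1,\dots,Y_k)$ of $Y$ into indecomposable blocks with $Y_i\succ Y_j$ for $i<j$ are thus the linear extensions of the poset of strongly connected components of $Y$, ordered against the arrows. Any two linear extensions differ by transpositions of adjacent incomparable components, and such components are in the relation $\perp$.

It follows that $S(Y)\mapsto S(Y_1)\cdots S(Y_k)$ is well defined in the algebra with the stated presentation. It respects \eqref{eqn:Bogoliubov}, because for $Y\succ Y'$ the components of $Y\sqcup Y'$ are those of $Y$ followed by those of $Y'$. It is inverse to the evident homomorphism in the other direction.
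\end{proof}

\begin{lem}\label{lem:bar}
If the differential of $V$ is zero, then \eqref{eqn:bar} is a quasi-isomorphism.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:presentation}, the multilinear component of $G$ has a basis of classes $w$ of words in indecomposable blocks that partition $\{1,\dots,n\}$, modulo transpositions of adjacent blocks in the relation $\perp$. We use the description of such partially commutative words by heaps \cite{CF,Viennot}. Let $P_w$ be the set of blocks of $w$, partially ordered by the transitive closure of the relation ``$Y$ stands to the left of $Y'$ and $Y\perp Y'$ fails''. The words in the class $w$ are the linear extensions of $P_w$. Factorizations of $w$ into $k$ non-trivial factors correspond to chains $\emptyset\subsetneq I_1\subsetneq\dots\subsetneq I_{k-1}\subsetneq P_w$ of order ideals.

The target of \eqref{eqn:bar} splits according to the product $w$ of the factors. Up to a shift, the summand of $w$ is the augmented chain complex of the poset of proper non-empty order ideals of $P_w$. For $w_0:=S(\{1,\dots,n\})$, the proof of Lemma~\ref{lem:presentation} identifies these ideals with the proper non-empty subsets $Z$ such that $Z\succ\{1,\dots,n\}\setminus Z$. Hence \eqref{eqn:bar} is an isomorphism onto the summand of $w_0$.

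If $P_w$ is an antichain, then all blocks are mutually in the relation $\perp$, and $w=w_0$ by \eqref{eqn:Bogoliubov}. So for $w\neq w_0$ the set $I_0$ of minimal elements is a proper non-empty ideal. The inclusions $I\supseteq I\cap I_0\subseteq I_0$ then contract the poset of proper non-empty ideals, and the summand of $w$ is acyclic.
\end{proof}

\end{document}
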